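\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\codinv}{codinv}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\HBM}{H^{\mathrm{BM}}}
\newcommand{\Bv}{\hat{\mathcal{B}}_{v}}
\newcommand{\SSYT}{\mathrm{SSYT}}

\title{Affine Spaltenstein varieties and a short proof of Hikita's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Hikita's formula for the bigraded Frobenius series of the homogeneous affine Springer fibers of type $A$ and coprime slope. We compute sign-isotypic components instead of invariants. The relevant varieties have cells indexed by the very tableaux in the formula, and each cell is cut out by a triangular system of equations.
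\end{abstract}

\section{Introduction}

The cohomology of a Springer fiber of type $A$ is a graded representation of the symmetric group $\Sn_n$, and its Frobenius series is a modified Hall--Littlewood polynomial. By Borho and MacPherson \cite{BM}, this series can be read from partial flag varieties in two ways. Flags \emph{preserved} by the nilpotent element give the invariants of a Young subgroup. Flags \emph{lowered by one step} form a Spaltenstein variety and give the sign-isotypic component (see also \cite{BO}).

For the ring of diagonal coinvariants, the Frobenius series is $\nabla e_n$ \cite{Hai}. Haglund, Haiman, Loehr, Remmel, and Ulyanov \cite{HHLRU} conjectured a formula for it as a sum over tableaux, which was proved in \cite{CM}. Hikita \cite{Hik} extended this sum to all coprime slopes and realized it in the homology of affine Springer fibers. We recall his result.

Fix integers $m\geq0$ and $1\leq b<n$ with $(n,b)=1$. Put $r=mn+b$ and
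$$\sigma=(\sigma_1,\ldots,\sigma_n),\quad \sigma_i=\left\lfloor\frac{r(n-i)}{n}\right\rfloor,\qquad N=|\sigma|=m\binom n2+\frac{(n-1)(b-1)}2.$$
The partition $\sigma$ is denoted by $\delta-\delta'$ in \cite{Hik}. For a partition $\la\subset\sigma$, let
$$D^\la(z;q)=\sum_{T\in\SSYT(\la+(1^n)/\la)}q^{\dinv(T)}z^T,\qquad D(z;q,t)=\sum_{\la\subset\sigma}t^{|\sigma/\la|}D^\la(z;q).$$
The statistic $\dinv$ is recalled in Definition \ref{dfn:dinv}. For $m=b=1$, $D(z;q,t)$ is the sum of \cite{HHLRU}. Writing $E_{i,j}$ for the matrix units, let
$$v=\epsilon^m\Bigl(\sum_{i=1}^{n-b}E_{i,i+b}+\epsilon\sum_{i=1}^{b}E_{n-b+i,i}\Bigr)\in\mathfrak{sl}_n[[\epsilon]].$$
Let $\Bv$ and $X_v$ be its affine Springer fibers in the affine flag variety and the affine Grassmannian of $SL_n$, and let $\pi:\Bv\to X_v$ be the projection. The nonempty intersections $C_\la$ of $X_v$ with Iwahori orbits are indexed by the partitions $\la\subset\sigma$ (section 4.1). We write $\mathcal F$ for the Frobenius series of the Springer action, with $\HBM_{2i}$ in $q$-degree $i$, and $\omega$ for the involution exchanging $e_k$ and $h_k$.

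\begin{thm}[\cite{Hik}, Theorem 4.13 and Corollary 4.14]\label{thm:A}
For every $\la\subset\sigma$, the series $D^\la(z;q)$ is symmetric and Schur positive, $\pi^{-1}(C_\la)$ has no odd Borel--Moore homology, and
$$\mathcal F(\HBM_*(\pi^{-1}(C_\la)),z;q)=q^N\omega D^\la(z;q^{-1}).$$
\end{thm}

\begin{thm}[\cite{Hik}, Theorem 4.15]\label{thm:B}
The sets $Y_{\leq s}=\bigcup_{|\sigma/\la|\leq s}\pi^{-1}(C_\la)$ are closed in $\Bv$. The spaces $\HBM_*(Y_{\leq s})$ form a filtration of $\HBM_*(\Bv)$ by graded $\Sn_n$-submodules, and
$$\mathcal F(\mathrm{gr}_*\HBM_*(\Bv),z;q,t)=q^N\omega D(z;q^{-1},t).$$
\end{thm}

The proof in \cite{Hik} computes invariants of Young subgroups, using the paving theorem of Goresky, Kottwitz, and MacPherson \cite{GKM}. The cells are then indexed by negative tableaux, which do not occur in $D^\la$. Returning to $D^\la$ takes a standardization map, a quasi-symmetric expansion, a lemma describing $\omega$ on such expansions, and the symmetry of $D^\la$, which is derived there from that of LLT polynomials. The closedness of $Y_{\leq s}$ takes a separate study of reduced words in the affine Weyl group.

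Later work clarified several of these steps. Gorsky, Mazin, and Vazirani \cite{GMV} expressed the dimensions of the cells of $\Bv$ through affine permutations. Gonz\'alez, Simental, and Vazirani \cite{GSV} treated partial flags, and Boixeda Alvarez, Hameister, and Ma \cite{BHM} treated non-coprime slopes by means of \cite{GKM}. Both \cite{GSV} and \cite{BHM} use preserved flags and obtain weakly increasing labelings, so a conversion to the column-strict sum $D^\la$ is still needed.

We use lowered flags, and then there is nothing to convert. Each coefficient of $q^ND^\la(z;q^{-1})$ is, up to a shift, the Poincar\'e polynomial of a variety with one cell for each tableau. The proof consists of one triangular change of coordinates (Proposition \ref{prop:cell}) and one telescoping sum (Proposition \ref{prop:dinv}). We assume only classical Springer theory and the usual coordinates on Schubert cells. We use no result of \cite{Hik} or \cite{GKM}, and no LLT polynomials, quasi-symmetric functions, standardization, or reduced words.

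Several ingredients are borrowed. The lattice model and the idea of solving the equations of a cell in coordinates go back to Lusztig and Smelt \cite{LS}; see also \cite{Pio, GMV}. The encoding of partitions by subsets of $\Z$ is that of Gorsky and Mazin \cite{GM}. Our periodic functions and their statistic $\codinv$ are strict variants of those in \cite{GMV, GSV}. Kivinen and Trinh \cite{KT} related Hikita's filtration to the number of gaps of a lattice. Hikita observed that geometry can yield the symmetry of $D^\la$ \cite[Remark 4.16]{Hik}, and affine Spaltenstein varieties have been used for other purposes, for example in \cite{Xie}. What we add is their use in this theorem, together with a direct comparison of their cell dimensions with Hikita's $\dinv$.

Section 2 recalls what we need from Springer theory. Section 3 rewrites tableaux and $\dinv$ in terms of periodic functions. Section 4 describes the cells and proves both theorems.

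\section{Springer theory}

Let $Z$ be a complex variety with a vector bundle $\mathcal E$ of rank $n$ and a nilpotent endomorphism $\nu$ of $\mathcal E$. Let $\mu=(\mu_1,\ldots,\mu_p)$ be a sequence of nonnegative integers with sum $n$. Let $\Sn_\mu$ be the corresponding Young subgroup, and put $d_\mu=\sum_k\binom{\mu_k}2$. We denote by $Z_\mu$ the variety of pairs consisting of a point $z\in Z$ and a flag
$$0=F_0\subset F_1\subset\cdots\subset F_p=\mathcal E_z,\qquad\dim F_k/F_{k-1}=\mu_k,\qquad\nu F_k\subset F_{k-1}.$$
Put $\tilde Z=Z_{(1^n)}$. The projection $\pi:\tilde Z\to Z$ is locally a pullback of the Springer resolution. Hence $\Sn_n$ acts on the derived direct image $\pi_*\C$, and so on $\HBM_*(\tilde Z)$. We use Lusztig's normalization \cite{Lus}, in which $H^0$ of a Springer fiber is trivial.

When $Z$ is a point, the following is \cite[Corollary 3.4(b)]{BM}. We include the argument for families.

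\begin{prop}\label{prop:springer}
We have $\Hom_{\Sn_\mu}(\sgn,\HBM_i(\tilde Z))\cong\HBM_{i-2d_\mu}(Z_\mu)$.
\end{prop}

\begin{proof}
Define $Z'_\mu\supset Z_\mu$ by the weaker condition $\nu F_k\subset F_k$. Then $\pi$ factors through a proper map $\eta:\tilde Z\to Z'_\mu$. Its fibers are products of the Springer fibers of $\nu$ on the spaces $F_k/F_{k-1}$. We use two standard facts from \cite{BM}.
\begin{enumerate}
\item The action of $\Sn_\mu$ on $\pi_*\C$ is the direct image of the Springer action of $\Sn_\mu$ on $\eta_*\C$ for the Levi subgroup $\prod_kGL_{\mu_k}$.
\item The sign representation occurs in the cohomology of the Springer fiber of a nilpotent element only if that element is zero. In that case it occurs once, as the top cohomology of the flag variety.
\end{enumerate}
By the second fact, the sign summand of $\eta_*\C$ is supported on $Z_\mu$. There it is the top direct image along a bundle of flag varieties of dimension $d_\mu$. It is therefore $\C_{Z_\mu}[-2d_\mu]$. Take cohomology with compact support and dualize.
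\end{proof}

Let $H$ be a representation of $\Sn_n$. The coefficient of $z^\mu$ in $\omega\mathcal F(H,z)$ is $\langle\mathcal F(H,z),e_\mu\rangle$, which equals $\dim\Hom_{\Sn_\mu}(\sgn,H)$ by Frobenius reciprocity. So if $\tilde Z$ has no odd Borel--Moore homology, then
\begin{equation}\label{eq:coeff}
\text{the coefficient of $z^\mu$ in }\omega\mathcal F(\HBM_*(\tilde Z),z;q)\ \text{ is }\ \sum_iq^{i+d_\mu}\dim\HBM_{2i}(Z_\mu).
\end{equation}

\section{Combinatorics}

\subsection{Notation and preliminaries}

Let $\N=\{0,1,2,\ldots\}$. For a statement $P$, let $[P]$ be $1$ if $P$ is true and $0$ otherwise.

Let $\la\subset\sigma$. The shape $\la+(1^n)/\la$ has one box in each of its $n$ rows. A semistandard tableau of this shape is thus a sequence $T=(T_1,\ldots,T_n)$ of positive integers such that $T_i<T_{i+1}$ whenever $\la_i=\la_{i+1}$. We put $z^T=\prod_iz_{T_i}$, and say that $T$ has weight $\mu$ if $z^T=z^\mu$. Give the box in row $i$ the rank
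$$\rho_i=r(n-i)-n\la_i.$$
The ranks represent all classes modulo $n$. For $i\neq j$, define $d(i,j)$ and $l(i,j)$ by
$$\rho_i-\rho_j=n\,d(i,j)+l(i,j),\qquad0<l(i,j)<n.$$
Note that $l(i,j)\equiv(j-i)b \pmod n$.

\begin{dfn}[\cite{Hik}, section 3.2]\label{dfn:dinv}
We set $\dinv(T)=\sum_{\rho_i>\rho_j}\bigl(h(i,j)+e(i,j)\bigr)$, where
\begin{align*}
h(i,j)&=\max\bigl(0,\ m+[l(i,j)<b]-d(i,j)-[T_i\geq T_j]\bigr),\\
e(i,j)&=[i>j]\cdot\bigl([l(j,i)<b]-[l(i,j)<b]\bigr).
\end{align*}
\end{dfn}

This is Hikita's definition with its cases merged. For the boxes $x,y$ in rows $i,j$, the number $h(i,j)$ is his $m(x,y)$ if $T_i<T_j$, and his $n(x,y)$ otherwise. The number $e(i,j)$ is $-1$ on his set $A$, is $1$ on his set $B$, and is $0$ elsewhere.

\subsection{Tableaux as periodic functions}

Call $\Gamma\subset\Z$ \emph{balanced} if $\Gamma\setminus\N$ and $\N\setminus\Gamma$ are finite sets of the same size. For $\la\subset\sigma$, put
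$$g_i=\rho_i-|\sigma/\la|,\qquad\Gamma_\la=\bigcup_{i=1}^n(g_i+n\N).$$
A \emph{periodic function} of weight $\mu=(\mu_1,\ldots,\mu_p)$ is a map $\tau:\Z\to\Z$ such that $\tau(a+n)=\tau(a)-p$ for all $a$, and $\#\tau^{-1}(k)=\mu_k$ for $1\leq k\leq p$. We put $\Gamma(\tau)=\{a\mid\tau(a)\leq p\}$. We call $\tau$ \emph{strict} if $\tau(a+r)<\tau(a)$ for all $a$.

\begin{lem}\label{lem:bij}\mbox{}
\begin{enumerate}
\item The sets $\Gamma_\la$, $\la\subset\sigma$, are distinct, and they are exactly the balanced sets closed under adding $n$ and $r$. We have $\min\Gamma_\la=-|\sigma/\la|$.
\item The rule $T_i=\tau(g_i)$ is a bijection from the strict periodic functions of weight $\mu$ with $\Gamma(\tau)=\Gamma_\la$ to the semistandard tableaux of shape $\la+(1^n)/\la$ and weight $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M\subset\N$ contain $0$ and be closed under adding $n$ and $r$. Its least element congruent to $r(n-i)$ modulo $n$ has the form $\rho_i=r(n-i)-n\la_i$ with $0\leq\la_i\leq\sigma_i$. For any such integers $\la_i$ we have $\la_1<r$ and
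\begin{equation}\label{eq:step}
\rho_{i+1}+r=\rho_i+n(\la_i-\la_{i+1}),\qquad\rho_1+r=\rho_n+n(r-\la_1).
\end{equation}
So $\bigcup_i(\rho_i+n\N)$ is closed under adding $r$ if and only if $\la$ is a partition. Thus the sets $M$ correspond bijectively to the partitions $\la\subset\sigma$. Since $\#(\N\setminus M)=\sum_i(\sigma_i-\la_i)$, the unique balanced translate of $M$ is $M-|\sigma/\la|=\Gamma_\la$.

(2) The condition $\Gamma(\tau)=\Gamma_\la$ says that $1\leq T_i\leq p$ for all $i$. By \eqref{eq:step}, we have $\tau(g_1+r)\leq0<T_1$ and $\tau(g_{i+1}+r)=T_i-p(\la_i-\la_{i+1})$. Hence $\tau$ is strict if and only if $T_i<T_{i+1}$ whenever $\la_i=\la_{i+1}$.
\end{proof}

From now on, a \emph{pair} means a pair of integers $(a,c)$ with $a<c$, taken up to the translation $(a,c)\mapsto(a+n,c+n)$. Its \emph{height} is $c-a$. Let $\codinv(\tau)$ be the number of pairs of height less than $r$ with $\tau(a)\leq\tau(c)$.

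\begin{prop}\label{prop:dinv}
If $\tau$ corresponds to $T$, then $\codinv(\tau)+\dinv(T)=N$.
\end{prop}

\begin{proof}
Write a pair counted by $\codinv(\tau)$ as $(g_j,c)$, with $c\equiv g_i\pmod n$. Since $\tau(c)\geq T_j\geq1$, we have $c\leq g_i$, and so $\rho_i>\rho_j$.

Fix such $i,j$, and put $d=d(i,j)$ and $l=l(i,j)$. The integers $c\equiv g_i$ with $g_j<c<g_j+r$ are $c=g_j+l+kn$ for $0\leq k<m+[l<b]$. The value $\tau(c)=T_i+p(d-k)$ is at least $T_j$ exactly when $k<d+[T_i\geq T_j]$. So the rows $i,j$ contribute
$$\min\bigl(m+[l<b],\ d+[T_i\geq T_j]\bigr)=m+[l(i,j)<b]-h(i,j)$$
to $\codinv(\tau)$. Adding $h(i,j)+e(i,j)$ cancels $h(i,j)$, and replaces $l(i,j)$ by $l(j,i)$ when $i>j$. Therefore any two rows at distance $k$ contribute
$$m+[(kb\bmod n)<b]=\left\lfloor\frac{kr}n\right\rfloor-\left\lfloor\frac{(k-1)r}n\right\rfloor$$
to $\codinv(\tau)+\dinv(T)$. The contributions of row $i$ with the rows $1,\ldots,i-1$ telescope to $\lfloor(i-1)r/n\rfloor$. Summing over $i$ gives $|\sigma|=N$.
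\end{proof}

\section{Affine Spaltenstein varieties and Hikita's formula}

\subsection{Notation}

Identify $\C(\!(\epsilon)\!)^n$ with $\C(\!(u)\!)$ by putting $\epsilon=u^n$ and sending the $j$-th basis vector to $u^{n-j}$. Then $v$ is multiplication by $u^r$. (In \cite{Hik} the nonzero entries of $v$ may carry arbitrary nonzero constants. Since $(n,b)=1$, rescaling the basis makes these constants equal, and a common constant changes nothing below.) The Iwahori subgroup $I$ consists of the elements of $SL_n(\C(\!(\epsilon)\!))$ that preserve the $u$-adic order of every series.

For a $\C[[\epsilon]]$-lattice $L\subset\C(\!(u)\!)$, let $\Gamma(L)$ be the set of orders of its nonzero elements. The affine Grassmannian $X$ of $SL_n$ consists of the lattices for which $\Gamma(L)$ is balanced, and its $I$-orbits are the fibers of $L\mapsto\Gamma(L)$. We have $X_v=\{L\in X\mid vL\subset L\}$. By Lemma \ref{lem:bij}(1), $X_v$ is the disjoint union of the sets
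$$C_\la=\{L\in X_v\mid\Gamma(L)=\Gamma_\la\},\qquad\la\subset\sigma.$$
Each $C_\la$ contains the lattice spanned by the monomials $u^a$, $a\in\Gamma_\la$.

\begin{rem}
This labeling agrees with Hikita's. He attaches to $\la$ the integers $a_k$ determined by $a_{k+n}=a_k+1$ and $a_{ib}=m(n-i)+b-1-\la_i$ for $1\leq i\leq n$. His coweight \cite[(4.2)]{Hik} is $(a_{1-s},\ldots,a_{n-s})$, where $s=a_1+\cdots+a_{n-1}=|\sigma/\la|$. The corresponding lattice is generated by the monomials with exponents $na_k+n-k-s$, and for $k=ib$ this exponent is $g_i$.
\end{rem}

Let $Z\subset X_v$ be a locally closed union of some of the $C_\la$. The spaces $L/\epsilon L$ form a vector bundle on $Z$, on which $v$ is nilpotent because $v^n=\epsilon^r$. In the notation of section 2 we have $\tilde Z=\pi^{-1}(Z)$, and the action of $\Sn_n$ defined there is the one used in \cite[section 2.2]{Hik}. A point of $Z_\mu$ is a chain of lattices $(L_k)_{k\in\Z}$ such that
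\begin{equation}\label{eq:chain}
L_{k-1}\subset L_k,\qquad L_{k-p}=\epsilon L_k,\qquad\dim L_k/L_{k-1}=\mu_k\quad(1\leq k\leq p),
\end{equation}
with $L_p\in Z$ and
\begin{equation}\label{eq:lower}
vL_k\subset L_{k-1}\quad\text{for all }k.
\end{equation}

\subsection{Affine pavings}

A chain \eqref{eq:chain} with $L_p\in X$ determines the periodic function
$$\tau(a)=\min\{k\mid a\in\Gamma(L_k)\}$$
of weight $\mu$, and $\Gamma(\tau)=\Gamma(L_p)$. The chains with a given $\tau$ form a Schubert cell $S_\tau$. Its usual coordinates come from the reduced echelon form. Namely, $L_{\tau(a)}$ contains a unique element
$$f_a=u^a+\sum_{c>a}x_{a,c}u^c\qquad\text{with }x_{a,c}=0\text{ unless }\tau(a)<\tau(c).$$
We have $f_{a+n}=\epsilon f_a$, and $L_k$ consists of the series in those $f_a$ with $\tau(a)\leq k$. The $x_{a,c}$ indexed by the finite set of pairs
$$V=\{(a,c)\mid\tau(a)<\tau(c)\}$$
identify $S_\tau$ with $\C^V$. Let $S^v_\tau\subset S_\tau$ be the locus where \eqref{eq:lower} holds.

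\begin{prop}\label{prop:cell}
If $\tau$ is strict, then $S_\tau^v$ is an affine space of dimension $\codinv(\tau)-d_\mu$. Otherwise it is empty.
\end{prop}

\begin{proof}
Expand $vf_a=f_{a+r}+\sum_{c>a}y_{a,c}f_{c+r}$. Condition \eqref{eq:lower} says that $vf_a\in L_{\tau(a)-1}$ for all $a$. This holds if and only if $\tau$ is strict and $y_{a,c}=0$ for every pair in
$$E=\{(a,c)\mid\tau(a)\leq\tau(c+r)\}.$$
Assume that $\tau$ is strict, so that $E\subset V$. Comparing coefficients of $u^{c+r}$ gives
$$y_{a,c}=x_{a,c}-x_{a+r,c+r}-\sum_{a<a'<c}y_{a,a'}\,x_{a'+r,c+r}.$$
By induction on the height, the last sum is a polynomial in coordinates of height less than $c-a$.

Since $(n,r)=1$, the map $(a,c)\mapsto(a+r,c+r)$ permutes the $n$ pairs of a given height $h$ in a single cycle. Some pair of this cycle lies outside $V$. Otherwise $\tau(a)<\tau(a+h)$ for all $a$, which contradicts $\tau(a+nh)<\tau(a)$. List all pairs by increasing height, and list each cycle backwards, beginning with a pair outside $V$. Then for every $\alpha\in E$, the difference $y_\alpha-x_\alpha$ involves only coordinates listed before $\alpha$. So replacing $x_\alpha$ by $y_\alpha$ for all $\alpha\in E$ is a unitriangular change of coordinates on $S_\tau$. Hence $S^v_\tau$ is an affine space of dimension $\#V-\#E$.

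Let $W$ be the set of pairs with $\tau(a)\leq\tau(c)$. Then $\#W=\#V+d_\mu$. The map $(a,c)\mapsto(a,c+r)$ identifies $E$ with the pairs in $W$ of height greater than $r$. By strictness, $W$ has no pair of height $r$. Therefore $\#W-\#E=\codinv(\tau)$.
\end{proof}

\begin{exa}
Let $n=3$, $r=4$, $\la=\emptyset$, $\mu=(1^3)$ and $T=(1,2,3)$. Then $(g_1,g_2,g_3)=(5,1,-3)$ and
$$V=\{(-3,-2),(-3,-1),(-3,2),(1,2)\},\qquad E=\{(-3,-2)\}.$$
The only equation is $x_{-3,-2}=x_{1,2}$. So $S^v_\tau\cong\C^3$, in agreement with $N=3$ and $\dinv(T)=0$.
\end{exa}

\subsection{Proof of the main theorems}

Let $Z\subset X_v$ be a locally closed union of some of the $C_\la$. By Lemma \ref{lem:bij}(2) and Proposition \ref{prop:cell}, $Z_\mu$ is a disjoint union of affine spaces $S^v_\tau$. There is one for each $\la$ with $C_\la\subset Z$ and each semistandard tableau $T$ of shape $\la+(1^n)/\la$ and weight $\mu$. By Proposition \ref{prop:dinv}, its dimension is $N-\dinv(T)-d_\mu$.

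If we order these pieces by $\dim S_\tau$, every initial union is closed in $Z_\mu$, so they form an affine paving. Thus $Z_\mu$ has no odd Borel--Moore homology, and $\dim\HBM_{2i}(Z_\mu)$ is the number of pieces of dimension $i$. The case $\mu=(1^n)$ shows that $\pi^{-1}(Z)$ has no odd Borel--Moore homology. Now \eqref{eq:coeff}, applied to every $\mu$, gives
\begin{equation}\label{eq:main}
\omega\mathcal F(\HBM_*(\pi^{-1}(Z)),z;q)=\sum_{C_\la\subset Z}\ \sum_{T}q^{N-\dinv(T)}z^T=q^N\sum_{C_\la\subset Z}D^\la(z;q^{-1}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $Z=C_\la$ in \eqref{eq:main}. The left side is symmetric and Schur positive, hence so is $D^\la(z;q)$. Applying $\omega$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $\min\Gamma_\la=-|\sigma/\la|$, the set $Y_{\leq s}$ is the preimage under $\pi$ of the closed set $\{L\in X_v\mid L\subset u^{-s}\C[[u]]\}$. It is empty for $s<0$ and equals $\Bv$ for $s\geq N$. The long exact sequence of $Y_{\leq s-1}\subset Y_{\leq s}$ is $\Sn_n$-equivariant, because the action comes from $\pi_*\C$. All its odd terms vanish, so it breaks into short exact sequences
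$$0\to\HBM_{2i}(Y_{\leq s-1})\to\HBM_{2i}(Y_{\leq s})\to\HBM_{2i}(Y_{\leq s}\setminus Y_{\leq s-1})\to0.$$
This gives the filtration and identifies its graded pieces. Apply \eqref{eq:main} to $Z=\bigcup_{|\sigma/\la|=s}C_\la$, multiply by $t^s$, and sum over $s$.
\end{proof}

\end{document}
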